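\documentclass[11pt, letterpaper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[left=1in,right=1in,bottom=0.8in,top=0.8in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\Qbar}{\overline{\mathbb{Q}}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\NS}{\operatorname{NS}}
\newcommand{\Sp}{\operatorname{Sp}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\sm}{\mathrm{sm}}

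\title[Integral points on punctured hyperk\"ahler varieties]{On analytic density of integral points on punctured hyperk\"ahler varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $X$ be a hyperk\"ahler variety of dimension at least four over a number field, which belongs to one of the four known deformation families and admits a rational Lagrangian fibration. Gong proved that its rational points are potentially Zariski dense. We prove that, for every closed subset $Z\subset X$ of codimension at least two, the integral points of $X\setminus Z$ are potentially dense, and that they are dense in the analytic topology at all archimedean places simultaneously. This solves the arithmetic puncturing problem of Hassett and Tschinkel for these varieties. We first dominate $X$ by a variety with two Lagrangian fibrations whose general singular fibres are nodal. We then use their multiplication maps to spread out a copy of $\mathbb G_m$ lying in a singular fibre, and we show by o-minimal point counting that almost all of the resulting curves avoid $Z$.
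\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Campana's conjectures \cite{Cam04} predict that a smooth projective variety with trivial canonical bundle over a number field acquires a Zariski dense set of rational points over some finite extension. Bogomolov and Tschinkel \cite{BT00} proved this for elliptic K3 surfaces, and Hassett and Tschinkel \cite{HT00} for certain Hilbert schemes of points on K3 surfaces. Recently, Gong \cite[Theorem~4.7]{Gon} proved it for hyperk\"ahler varieties of $K3^{[n]}$, generalized Kummer, OG6 or OG10 type with a rational Lagrangian fibration. He also observed that the SYZ theorem extends his argument to all deformation types with $b_2\geq 5$. Xu \cite{Xu} has since used this result to treat the variety of lines of every smooth cubic fourfold.

There are two natural ways to ask for more than Zariski density. One is to ask for density in the analytic topology. The other is the \emph{arithmetic puncturing problem} of Hassett and Tschinkel \cite[Section~2]{HT01}. Given a closed subset $Z$ of codimension at least two, it asks for a dense set of points whose reductions avoid $Z$ at every prime outside one fixed finite set. Bartsch, Javanpeykar and Levin \cite{BJL} showed that the answer can be negative for singular varieties. For hyperk\"ahler varieties one expects the following.

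\begin{conjecture}\label{conj}
Let $X$ be a projective hyperk\"ahler variety over a number field, and let $Z\subset X$ be closed of codimension at least two. Then the integral points of $X\setminus Z$ are potentially dense.
\end{conjecture}

Our main result gives both refinements at once, under exactly the hypotheses of Gong's main theorem.

\begin{theorem}[=Theorem~\ref{thm:main}]\label{thm:intro}
Let $X$ be a hyperk\"ahler variety over a number field $k$, of $K3^{[n]}$-type or generalized Kummer type with $n\geq2$, or of OG6 or OG10 type. Assume that $X_{\bar k}$ admits a rational Lagrangian fibration. Let $Z\subset X$ be closed of codimension at least two, and let $\cV$ be a model of $X\setminus Z$. Then there is a finite extension $L_0/k$ such that, for every number field $L\supset L_0$ and every sufficiently large finite set $S$ of places of $L$,
$$\cV(\cO_{L,S})\quad\text{is dense in}\quad\prod_{v\mid\infty}X(L_v)$$
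for the analytic topology.
\end{theorem}

Already for $Z=\varnothing$ this strengthens \cite[Theorem~4.7]{Gon}: over every sufficiently large number field, $X$ satisfies weak approximation at the archimedean places. The condition on the codimension is optimal. Indeed, by Siegel's theorem, integral points are never Zariski dense on the complement of the preimage of three hyperplanes in a pencil on the base of the fibration.

The points are found on curves, and we obtain the following geometric statement.

\begin{theorem}[see Theorem~\ref{thm:curves}]
For $X$ and $Z$ as above, there is a number field $L_0$ with the following property. Given finitely many nonempty analytic open subsets of $X(\CC)$, there is a morphism $\Gm\to X\setminus Z$ defined over $L_0$ whose image meets all of them.
\end{theorem}

As applications, we prove Conjecture~\ref{conj} in the four known families when the Picard rank is at least five (Corollary~\ref{cor:five}). We also prove it for the crepant resolutions of singular OG6 varieties, many of which have no Lagrangian fibration (Corollary~\ref{cor:OG6}). We do not prove Conjecture~\ref{conj} in general. In particular, unlike \cite[Remark~4.8]{Gon}, our argument does not cover hypothetical further deformation types, because Proposition~\ref{prop:models} uses explicit models.

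\subsection{Methodology}
In dimension at least four, $Z$ will usually meet every fibre of a Lagrangian fibration. So the multiples of an integral point in a smooth fibre need not be integral. We work with curves instead.

Following Gong, who builds on \cite{BT00}, we replace $X$ by a Shafarevich--Tate twist which dominates it and has two Lagrangian fibrations. We need control of their singular fibres. We obtain it from homogeneous dynamics on the period domain, in the spirit of Verbitsky \cite{Ver15}, which lets us choose the new fibration close to a Beauville--Mukai system.

The two fibrations have multiplication maps $\mu_j$ and $\nu_l$, and the general singular fibres of the second one are swept out by copies of $\Gm$. Using Gao's theorem on the Betti map \cite{Gao20b}, we find such a curve $C$ and a point $x\in C$ such that $\nu_l$ preserves $C$ and $\mu_j$ fixes $x$, for sufficiently divisible $j$ and $l$. The curve $\nu_l\mu_j(C)$ then passes through $\nu_l(x)$, which is an $S$-unit on $C$. Hence all these curves contain an integral point for one and the same $S$. Those which avoid $Z$ therefore contain many integral points, by a classical argument used in \cite{Beu95,HT01}.

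That almost all of the curves avoid $Z$ is a problem of unlikely intersections. We solve it by the Pila--Zannier strategy, with the counting theorem of Habegger--Pila \cite{HP16} and Gao's mixed Ax--Schanuel theorem \cite{Gao20a}. A related problem in a fixed abelian variety is studied in \cite{BDK}.

\subsection{Notations and terminology}
We fix $k\subset\Qbar\subset\CC$. Hyperk\"ahler manifolds are compact and irreducible, of dimension $2n\geq4$, with symplectic form $\sigma$; we call them varieties when they are projective. The four families of Theorem~\ref{thm:intro} are the \emph{known types}. All Lagrangian fibrations have base $\PP^n$, which is automatic for the known types; see \cite{Wie18,MR21,MO22}. A \emph{rational Lagrangian fibration} is a Lagrangian fibration on a birational hyperk\"ahler model. A \emph{model} $\cV$ of a $k$-variety is a separated scheme of finite type over some $\cO_k[1/m]$ with that generic fibre.

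Let $g\colon Y\dashrightarrow X$ be a dominant rational map of hyperk\"ahler varieties of the same dimension. Pulling back the volume form shows that $g$ is \'etale wherever it is defined. For $Z\subset X$ closed of codimension at least two, we write $g^\sharp Z$ for the set of points where $g$ is undefined or takes a value in $Z$. It is closed of codimension at least two.

An abelian scheme of relative dimension $n$ over a smooth irreducible variety has \emph{big monodromy} if its monodromy group is Zariski dense in $\Sp_{2n}$. Its geometric generic fibre is then simple, with endomorphism ring $\ZZ$. This property is preserved by dominant base change and, by $\ell$-adic comparison, by automorphisms of $\CC$. The \emph{Betti map} of a section is the locally defined real analytic map to $\RR^{2n}$ which expresses a logarithm of the section in a basis of periods. A \emph{coset} is a translate of an abelian subvariety.

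A property holds for \emph{almost all} $j$ if, for some $N\geq1$, it holds for all positive multiples $j$ of $N$ outside a set of density zero. It holds for a \emph{general} (resp.\ \emph{typical}) member of a family if it holds on a dense subset of the parameter space which is open in the Zariski (resp.\ analytic) topology. Each of these notions is stable under finite conjunctions.

\section{Nodal Lagrangian fibrations}

In this section, we isolate two open conditions on a Lagrangian fibration $f\colon Y\to B=\PP^n$ and describe their consequences.

\subsection{Nodal and good fibrations}
We call a critical point of $f$ \emph{nodal} if $f=(z_1z_2,z_3,\dots,z_{n+1})$ in suitable local coordinates on $Y$ and $B$. This is equivalent to asking that $df$ have rank $n-1$ and that the Hessian of $f$ on $\ker df$ have rank at least two. Indeed, write $f=(h_1,\dots,h_n)$ with $dh_1=0$ at the point, and complete $p_2=h_2,\dots,p_n=h_n$ to Darboux coordinates $(p_i,q_i)$. The $h_i$ Poisson commute, so $h_1$ does not depend on $q_2,\dots,q_n$, and the Morse lemma with parameters applies in $(p_1,q_1)$. Hence the critical points which are not nodal form a closed analytic set, also in families. Let $B'$ be the complement of its image.

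For $b\in B'$, Hamiltonian flows give an action of $T_b^*B$ on the fibre $Y_b$. A connected component $T$ of the singular locus of $Y_b$ is an orbit, hence a compact torus of dimension $n-1$. The two branches of $Y_b$ along $T$ are distinguished by the opposite nonzero eigenvalues of the Hamiltonian field of $z_1z_2$. They give two mutually dual homogeneous line bundles on $T$, and so elements
$$\chi_T^{\pm1}\in\Pic^0(T)=\operatorname{Hom}(H_1(T,\ZZ),U(1)).$$
Near $T$, the critical locus of $f$ is a smooth family of such tori over a germ of a hypersurface.

\begin{definition}
The fibration $f$ is \emph{nodal} if $B\setminus B'$ has codimension at least two. It is \emph{good} if it is nodal and the unitary character $\chi_T$ is nonconstant in one of these families.
\end{definition}

\begin{lemma}\label{lem:open}
Goodness is an open condition in families of Lagrangian fibrations. It is inherited by every fibration which is locally isomorphic to $f$ over $B$.
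\end{lemma}

\begin{proof}
A fibration is nodal if and only if $B'$ contains a line, which is an open condition by properness. The tori $T$ and their line bundles deform with $f$, and $\chi_T$ varies continuously. So two nearby tori with distinct characters persist. The last assertion follows from the definition.
\end{proof}

\begin{lemma}\label{lem:unipotent}
Assume that $Y$ is projective and that the local monodromy at the general point of each divisorial component $\Delta$ of the discriminant is unipotent. Then $f$ is nodal.
\end{lemma}

\begin{proof}
Near a general $b\in\Delta$, choose coordinates with $\Delta=\{t_1=0\}$, and write $\sigma^n=dt_1\wedge\dots\wedge dt_n\wedge\omega$ with $\omega$ a section of $f_*\omega_{Y/B}$. This sheaf is the canonical extension of the Hodge bundle of $n$-forms \cite[Theorem~2.6]{Kol86}. So the Hodge norm of $\omega$ is bounded by a power of $|\log|t_1||$. By Fubini's theorem, $|t_1\circ f|^{-2c}$ is locally integrable for all $c<1$. Thus $(Y,f^*\Delta)$ is log canonical near $Y_b$. In particular, $f^*\Delta$ is reduced there, and outside a subset $R$ of dimension at most $2n-3$ it is smooth or has normal crossings with two branches. We take $R$ minimal, so that it is invariant under the Hamiltonian flows.

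By generic smoothness on the strata of $f^{-1}(\Delta)$, the rank of $df$ is at least $n-1$ on $Y_b$. So all orbits in $Y_b$ have dimension at least $n-1$. Since $\dim R_b\leq n-2$, we get $R_b=\varnothing$. At a critical point in $Y_b$ we therefore have $t_1\circ f=z_1z_2$. As $b$ is general, $\{z_1=z_2=0\}$ maps submersively to $\Delta$, so the point is nodal.
\end{proof}

\subsection{Monodromy and multiplication maps}\label{ss:mult}
Let $Y$ be projective and $f$ nodal. Let $Y^{\sm}$ be the set of noncritical points over $B'$; its complement in $Y$ has codimension at least two. Over the complement $B^\circ$ of the discriminant, $Y$ is a torsor under an abelian scheme $A$. The fibres over $B'$ are reduced. Hence, by \cite[Theorems~1.3 and~1.6]{Kim}, $A$ extends to a smooth commutative group scheme $P\to B'$ with connected fibres, which integrates the Hamiltonian flows. It acts on $f^{-1}(B')$, and acts freely on $Y^{\sm}$. We write this action additively.

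Suppose that $Y_b$ is singular. The stabilizer in $P_b$ of a point of $T$ has dimension one. Its identity component acts on the normal directions by nontrivial characters, so it is $\Gm$. We obtain an extension
$$0\to\Gm\to P_b\to A'_b\to0$$
with $A_b'$ an abelian variety isogenous to $T$. The pullback of $\chi_T$ to $A'_b$ is a nonzero multiple of the extension class $\xi_b\in\Pic^0(A'_b)$. So $f$ is good if and only if the Betti map of $\xi_b$ is nonconstant along some component $\Delta$ of the discriminant. We call such a component \emph{good}. For its geometric generic point $b$, the class $\xi_b$ is nontorsion, and therefore
\begin{equation}\label{eq:nonsplit}
P_b\text{ contains no abelian subvariety of dimension }n-1.
\end{equation}

\begin{lemma}\label{lem:big}
The abelian scheme $A\to B^\circ$ has big monodromy, and its period map is generically finite.
\end{lemma}

\begin{proof}
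Let $V=H^1(Y_b,\CC)$ for $b\in B^\circ$. Since $P$ is semiabelian of toric rank at most one, the monodromy group is generated by the conjugates of the local monodromies, which are transvections $x\mapsto x+\langle x,\delta\rangle\delta$. We have $b_1(Y)=0$, and $H^2(Y)\to H^2(Y_b)$ has rank one \cite{Mat16}. By the global invariant cycle theorem, $V$ has no invariants and $\bigwedge^2V$ has a single invariant line.

Thus the vectors $\delta$ span $V$. Join two of them if they are not orthogonal. The connected components of this graph span mutually orthogonal, hence nondegenerate, invariant subspaces. So there is only one component. A nonzero invariant subspace contains one $\delta$, hence all of them, so $V$ is irreducible. By \cite[Lemme~5.11]{Del74}, an irreducible Lie subalgebra of $\mathfrak{sp}(V)$ generated by maps $x\mapsto\langle x,\delta\rangle\delta$ equals $\mathfrak{sp}(V)$. This proves the first claim. The second follows since, by \cite{Bak}, the period map of a Lagrangian fibration is constant or generically finite.
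\end{proof}

By \cite[Lemma~2.1]{Gon}, there is a rational map $\varphi\colon Y\dashrightarrow A$ over $B$ with $\varphi(y+a)=\varphi(y)+da$ for some $d\geq1$. Over a discrete valuation ring, a semiabelian scheme with abelian generic fibre is the identity component of the N\'eron model \cite[\S7.4]{BLR}. Hence, after replacing $\varphi$ by a multiple, it is defined in codimension one as a map to $P$. Its indeterminacy locus in $Y^{\sm}$ is a union of $P$-orbits. So, after removing a subset of codimension two from $B'$, we have a morphism $\varphi\colon Y^{\sm}\to P$. The \emph{multiplication maps} are the dominant morphisms
$$\mu_j\colon Y^{\sm}\to Y^{\sm},\qquad \mu_j(y)=y+j\varphi(y)\qquad(j\geq1).$$
They satisfy $\mu_j(y+a)=\mu_j(y)+(1+jd)a$ and $\varphi\circ\mu_j=(1+jd)\varphi$.

\section{Good fibrations for each known deformation family}

In this section, we show that a Lagrangian fibered variety of known type is dominated by a variety with two good fibrations. We first treat some standard models.

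\subsection{Beauville--Mukai systems}
Let $(\Sigma,H)$ be a very general primitively polarized K3 or abelian surface, so that $\NS(\Sigma)=\ZZ H$. Let $\cL$ be a line bundle of class $mH$, with $\dim|\cL|=n\geq2$. By a \emph{standard fibration} we mean the support map $M\to|\cL|$ of a hyperk\"ahler moduli space of one-dimensional sheaves on $\Sigma$. Here one passes to the Albanese fibre if $\Sigma$ is abelian, and to O'Grady's resolution for the Mukai vector $(0,2H,2)$ with $H^2=2$. Up to isogeny and a constant factor, its abelian scheme is the relative Jacobian of the smooth curves in $|\cL|$.

\begin{proposition}\label{prop:models}
Every standard fibration is good.
\end{proposition}

\begin{proof}
Let $p$ be the arithmetic genus of $\cL$. We use two facts about integral curves $\Gamma\in|\cL|$, with normalization $\widetilde\Gamma$ of genus $p-\delta$.

\begin{enumerate}
\item[(a)] Let $\Gamma$ be general in an irreducible family of codimension $c$. Then $\delta\leq c$, and $\widetilde\Gamma\to\Sigma$ is an immersion if $\delta=c<p$. Indeed, after adding translates when $\Sigma$ is abelian, the family has dimension $p-c$. By the bound of Arbarello and Cornalba (see \cite[Section~2]{DS17}), this is at most $h^0(K_{\widetilde\Gamma}-R)$, where $R$ is the ramification divisor. The canonical system has no base points in positive genus.
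\item[(b)] The map $H^0(\cL)\to\cL\otimes\cO_\Gamma/\mathfrak c$ is surjective, where $\mathfrak c$ is the conductor. Indeed, $\cL|_\Gamma=\omega_\Gamma$, and $H^0(\omega_\Gamma)$ surjects onto this space of dimension $\delta$, with kernel $H^0(\omega_{\widetilde\Gamma})$. For a K3 surface, $H^0(\cL)\to H^0(\omega_\Gamma)$ is onto. For an abelian surface, a complement of its image is given by the infinitesimal translations, which lie in the kernel.
\end{enumerate}

Sums of curves of classes $aH$ and $bH$, with $a+b=m$, form a locus of codimension $abH^2-1$ in $|\cL|$. This is at least three unless $m=H^2=2$. In that case the general such curve is a union $\Gamma_1\cup\Gamma_2$ of smooth curves of genus two meeting transversally in two points. By (a), the general member of every other divisor of singular curves is integral with one node. So the local monodromies are unipotent, and the fibration is nodal by Lemma~\ref{lem:unipotent}.

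Along these divisors, $P_b$ is the generalized Jacobian, up to isogeny and a constant factor. For a curve with one node, its extension class is $x_+-x_-\in J(\widetilde\Gamma)$, where $x_\pm$ are the preimages of the node. For $\Gamma_1\cup\Gamma_2$, the component of the extension class in $J(\Gamma_1)$ is $x_+-x_-$, where $\Gamma_1\cap\Gamma_2=\{x_+,x_-\}$. By real analyticity, it suffices to find one family of such curves on which the Betti map of $x_+-x_-$ is nonconstant.

Suppose that $m=H^2=2$. If $\Sigma$ is a K3 surface, we fix $\Gamma_1$ and vary $\Gamma_2$. If $\Sigma$ is abelian, then $\Gamma_1=\Theta+a$ and $\Gamma_2=\Theta-a$ for a fixed theta divisor $\Theta$, and $x_++x_-$ is a general divisor of degree two on $\Gamma_1\simeq\Theta$. In both cases $x_+-x_-$ moves in a fixed Jacobian, and we are done.

In the remaining cases, we claim that $|\cL|$ contains an integral curve whose only singularity is an ordinary cusp or a tacnode. If $p=2$, then $\Sigma$ is a double plane, and we take the preimage of a flex line of the branch sextic. If $p\geq3$, let $\Pi\subset|\cL|$ be a general plane. By (a), its singular members have one node, two nodes, one cusp or one tacnode. If only nodes occur, then (b) shows that the singular members form a nodal curve in $\Pi$. Its complement then has abelian fundamental group by the theorem of Deligne and Fulton \cite{Del81}. This contradicts Lemma~\ref{lem:big} and proves the claim.

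A cuspidal curve is the limit of a disc of curves with one node. This family has a simultaneous normalization, of positive genus. After a base change, $x_+-x_-$ is a section of its Jacobian which vanishes only at the centre. So its Betti map is nonconstant.

For a tacnode, use the versal family $y^2=x^4+\alpha x^2+\beta x+\gamma$. By (b), there is a surface germ in $|\cL|$ with coordinates $(\beta,\gamma)$, on which $\alpha=\alpha(\beta,\gamma)$. The quartic equals $(x-\epsilon)^2(x^2+2\epsilon x+\kappa)$ when
$$\beta=2\epsilon^3-2\epsilon\kappa,\qquad\gamma=\epsilon^2\kappa,\qquad\kappa-3\epsilon^2=\alpha(\beta,\gamma).$$
The implicit function theorem gives a solution $\kappa=3\epsilon^2+O(\epsilon^3)$, and hence a family of curves with one node. Put $w=y/(x-\epsilon)$, $z=w+x+\epsilon$ and $z'=w-x-\epsilon$. The normalizations are locally given by $zz'=\kappa-\epsilon^2$, so they degenerate to an integral curve $\Gamma_0$ with one node. The points $x_\pm$ have $z=(2\pm\sqrt6)\epsilon+O(\epsilon^2)$. Hence, for every section $\omega_\epsilon$ of the relative dualizing sheaf,
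$$\lim_{\epsilon\to0}\int_{x_-}^{x_+}\omega_\epsilon=\operatorname{res}(\omega_0)\log\lambda,\qquad\lambda=\frac{2+\sqrt6}{2-\sqrt6}.$$
Suppose that the Betti map is constant. Then these integrals are the periods of $\omega_\epsilon$ over a flat real cycle $\eta$. Take $\omega_0$ with nonzero residue. Since the period stays bounded, $\eta$ has zero intersection with the vanishing cycle. Now take $\omega_0$ holomorphic on the normalization of $\Gamma_0$. All these limit periods vanish, so $\eta$ is a real multiple of the vanishing cycle. Thus $\log\lambda\in2\pi i\RR$, which is false because $|\lambda|\neq1$.
\end{proof}

\subsection{Constructing two good fibrations}
Let $f\colon X\to\PP^n$ be a Lagrangian fibration on a complex hyperk\"ahler variety of known type. Let $\Lambda=H^2(X,\ZZ)$ with its Beauville--Bogomolov form, let $\Omega\in\Lambda_\CC$ be the period, and let $e\in\Lambda$ be the primitive class of the fibration. We use three known results.

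\begin{enumerate}
\item[(F1)] (\cite{Aba}; see \cite[Section~4.1]{Gon}.) There is a homomorphism $t\mapsto[t]$ from $\CC$ to the Shafarevich--Tate group of $f$. The twist $X_t$ is a marked hyperk\"ahler deformation of $X$ with period $\Omega+te$. It has a fibration of class $e$ which is locally isomorphic to $f$ over $\PP^n$. For $a\in\Lambda_\QQ$ and $t=(a,\Omega)$, the class $[t]$ is torsion and $X_t$ is projective.
\item[(F2)] (\cite[Lemma~4.6]{Gon}.) There is $d\geq1$ such that, if $r[t]=0$ for some positive $r\equiv1\pmod d$, then there is a dominant rational map $X_t\dashrightarrow X$.
\item[(F3)] Up to sign, every primitive isotropic class in $\Lambda$ is a parallel transport of the class of a standard fibration. See \cite[Sections~2--3]{Mar14} for $K3^{[n]}$-type and \cite[Sections~5--6]{Wie18} for Kummer type. For OG6 and OG10 these classes form a single monodromy orbit \cite[Section~7]{MR21}, \cite[Section~2]{MO22}.
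\end{enumerate}

\begin{proposition}\label{prop:twist}
There is a projective twist $X_t$ dominating $X$ which has a birational hyperk\"ahler model with a good fibration, whose ray is distinct from that of $e$.
\end{proposition}

\begin{proof}
Let $h$ be ample, and let $e'\in\NS(X)$ be the primitive class on the ray of $2(h,e)h-(h,h)e$. It is isotropic and $c=(e,e')>0$. By (F3), there is a marked deformation $M$ of $X$ with a standard fibration of class $\pm e'$. This fibration extends to the small deformations of $M$ on which $e'$ remains of type $(1,1)$ \cite{Mat16}. By Proposition~\ref{prop:models}, Lemma~\ref{lem:open} and the local Torelli theorem, there is a nonempty open set $O$ of periods orthogonal to $e'$, each of which is the period of a marked deformation of $X$ with a good fibration of class $\pm e'$.

Put $\Pi=\CC\Omega+\CC e$. Consider the periods lying in $g\Pi$ for some $g\in\mathrm O(\Lambda)$ with $ge=\pm e'$. Modulo $e'$, they form a closed discrete subset of the period domain of $e'^\perp/e'$, which has dimension $b_2-4>0$. We shrink $O$ so that it contains none of them.

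Let $G=\mathrm{SO}^\circ(\Lambda_\RR)$, and consider the open set
$$\mathcal U=\{g\in G:(ge,e')\neq0\text{ and the line }g\Pi\cap e'^\perp\text{ belongs to }O\}.$$
It is nonempty, because $G$ is transitive on pairs consisting of a period and a real isotropic line orthogonal to it. Let $R$ be the unipotent radical of the stabilizer of $\RR e$. For $s>0$, let $a_s$ scale $e$ and $e'$ by $s$ and $s^{-1}$ and fix their orthogonal complement. Both $R$ and $a_s$ preserve $\RR e$ and $\Pi$, so $\mathcal U$ is invariant under right multiplication by them. For every lattice $G_\ZZ\subset G$, the union of the sets $G_\ZZ Ra_s$ is dense in $G$. This is the equidistribution of expanding horospheres, a consequence of the Howe--Moore theorem \cite[Section~2]{KM96}. Hence $\mathcal U$ meets every lattice in $G$.

By (F1), choose $N\geq1$ with $[N(a,\Omega)]=0$ for all $a\in\Lambda$. The monodromy operators in $G$ which are congruent to the identity modulo $cdN$ form a lattice. Let $g$ be one which lies in $\mathcal U$, and write $g^{-1}e'=e'+cdNa$ with $a\in\Lambda$. Then $g(\Omega+te)$ spans a line in $O$, where
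$$t=-\frac{(g^{-1}e',\Omega)}{(g^{-1}e',e)}=-\frac{dN(a,\Omega)}{1+dN(a,e)}.$$
The integer $r=(1+dN(a,e))^2$ kills $[t]$. So $X_t$ is projective and dominates $X$. By the global Torelli theorem (see \cite{Mar11}), it is birational to a hyperk\"ahler manifold with a good fibration and with period in $O$. This manifold is K\"ahler and Moishezon, hence projective. If the two rays agreed, the birational map would induce an isometry of $\Lambda$ sending $e$ to $\pm e'$ and $\Omega+te$ into a line in $O$. This was excluded.
\end{proof}

\begin{corollary}\label{cor:two}
Let $X$ be a hyperk\"ahler variety over $\Qbar$ satisfying the following condition.
\begin{enumerate}
\item[$(*)$] $X_\CC$ is rationally dominated by a hyperk\"ahler variety of known type and of the same dimension which has a Lagrangian fibration.
\end{enumerate}
Then there are birational hyperk\"ahler varieties $Y_1$ and $Y_2$, good fibrations $f_i\colon Y_i\to B_i$ with distinct rays, and a dominant rational map $\pi\colon Y_2\dashrightarrow X$, all defined over $\Qbar$. Moreover, $(f_1,f_2)$ is a dominant rational map to $B_1\times B_2$.
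\end{corollary}

\begin{proof}
Apply Proposition~\ref{prop:twist}, and then apply it again to the good fibration obtained. By Lemma~\ref{lem:open}, this gives the required data over $\CC$. The map $(f_1,f_2)$ is dominant because the rays are distinct \cite[Corollary~2.10]{Gon}. Spread these data out over a variety over $\Qbar$, keeping $X$ fixed, as in the proof of \cite[Theorem~4.7]{Gon}. After shrinking the parameter variety, all properties other than goodness hold for every member. Goodness holds on a nonempty analytic open set by Lemma~\ref{lem:open}, and this set contains a $\Qbar$-point.
\end{proof}

\section{Multiples of a curve and subsets of codimension two}

In this section, we work over $\CC$. We show that almost all multiples of a sufficiently nondegenerate curve avoid a given subset of codimension two.

\subsection{Preliminary results}
We use the following theorems.

\begin{enumerate}
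\item[(ML)] (\cite{GGK}.) Let $Z$ be a closed subset of a polarized abelian variety $A$ containing no coset of positive dimension. Then $Z$ meets a subgroup of finite rank in a finite set, whose size is bounded in terms of $\dim A$, $\deg Z$ and the rank.
\item[(MM)] (\cite[Theorem~1.1]{GH}.) A nontorsion section of a geometrically simple abelian scheme of relative dimension at least two over a curve takes torsion values at only finitely many points.
\item[(SML)] (\cite[Theorem~7]{CS93}.) If a cyclic subgroup of a connected commutative algebraic group is Zariski dense, then so is each of its infinite subsets.
\end{enumerate}

\begin{lemma}\label{lem:betti}
Let $A\to W$ have big monodromy and relative dimension $n\geq2$, and let $s$ be a nontorsion section.
\begin{enumerate}
\item Every nonempty analytic open subset of $A$ meets $js(W)$ for all large $j$.
\item Let $W\to Q$ be dominant, with irreducible general fibres on which the period map is nonconstant. Then, on a typical fibre, $A$ has big monodromy and $s$ is nontorsion.
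\item Let $W$ be a curve and $Z\subsetneq A$ a closed subset. Then, for all but finitely many $t\in W$, the point $s(t)$ is nontorsion and $Z_t$ contains no coset of positive dimension.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $\beta$ be the Betti map. The rational linear forms $\ell$ for which $\ell\circ\beta$ is locally constant form a subspace invariant under monodromy. If it is nonzero, then $\beta$ is locally constant. Its value modulo $\ZZ^{2n}$ is then fixed by the monodromy, hence torsion, a contradiction. So, for $\ell\neq0$, the real analytic function $\ell\circ\beta$ pushes Lebesgue measure on a small ball forward to an absolutely continuous measure. By the Riemann--Lebesgue lemma and Weyl's criterion, the image of every small ball under $j\beta$ equidistributes in $\RR^{2n}/\ZZ^{2n}$.

(2) After shrinking, $W\to Q$ is a smooth topological fibration. The monodromy group of a fibre is then infinite and normal in that of $W$, hence Zariski dense. The set where $d\beta$ vanishes along the fibres is real analytic. If it were all of $W$, then $s$ would be torsion on each fibre, as in (1), and hence torsion by Baire's theorem. So its complement is open and dense.

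(3) The first assertion is (MM). The maximal cosets in $Z_t$ have bounded degree, by a lemma of Bogomolov (see \cite{BZ96}). Hence the set of $t$ for which $Z_t$ contains a coset of positive dimension is constructible. It does not contain the generic point, since the geometric generic fibre is simple.
\end{proof}

\subsection{Avoiding a subset of codimension two}

\begin{proposition}\label{prop:count}
Let $A\to C$ be an abelian scheme of relative dimension $n\geq2$ over a curve, with big monodromy, and let $s$ be a nontorsion section. Let $Z\subset A$ be a closed subset whose generic fibre has codimension at least two. Then there is a dense Zariski open subset $C_0\subset C$ such that, for every $\varepsilon>0$,
$$\#\{1\leq j\leq J: js(C_0)\cap Z\neq\varnothing\}=O(J^\varepsilon).$$
\end{proposition}

\begin{proof}
After a finite \'etale base change and an isogeny, $A$ is pulled back from the universal family $\mathfrak A\to\mathcal A_n$ of principally polarized abelian varieties with a level structure. Shrink $C$ so that $\dim Z\leq n-1$ and the conclusion of Lemma~\ref{lem:betti}(3) holds at every point. By (ML), for each $t$ the number of $j$ with $js(t)\in Z$ is bounded independently of $t$.

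Let $Z_1$ be the union of the irreducible curves in $Z$ along which a relation $bz=as$ holds, with $a,b\in\ZZ$ and $b\neq0$. There are finitely many such curves, by (ML) on the geometric generic fibre. If $js(t)$ lies on one of them, then $j=a/b$, since $s(t)$ is nontorsion. So it suffices to show that there are $O(J^\varepsilon)$ points $t$ such that $js(t)\in Z\setminus Z_1$ for some $j\leq J$.

Let $\mathfrak F$ be a Siegel fundamental set for $\mathcal A_n$. The uniformization of $\mathfrak A$, restricted to $[0,1]^{2n}\times\mathfrak F$ in Betti coordinates, is definable in $\RR_{\mathrm{an},\exp}$ \cite{PS13}. So we can choose definably a period matrix $\tau(t)\in\mathfrak F$ of $A_t$ and Betti coordinates $\beta(t)\in[0,1)^{2n}$ of $s(t)$. Consider the definable set of triples
$$(j,m,t)\in\RR\times\RR^{2n}\times C(\CC)$$
such that $j\beta(t)-m$ lies in $[0,1]^{2n}$ and gives the Betti coordinates of a point of $(Z\setminus Z_1)_t$. Each $t$ to be counted occurs in a triple with $(j,m)$ integral of height at most $J$.

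Suppose that the bound fails. Then the semirational counting theorem \cite[Corollary~7.2]{HP16} gives a definable path $v\mapsto(j(v),m(v),t(v))$ in this set, with $j$ and $m$ semialgebraic and $t$ nonconstant. We restrict to an interval on which $t$ is nonconstant and all the data are analytic, and we extend them holomorphically to a disc in the variable $v$. Let $w(v)\in\CC^n$ be the logarithm of $s(t(v))$, and put
$$\tilde z(v)=j(v)w(v)-(1_n,\tau(v))\,m(v).$$
The image $z(v)$ of $\tilde z(v)$ in $A_{t(v)}$ lies in $Z\setminus Z_1$ for real $v$, and so it lies in $Z$ for all $v$.

Let $\widetilde V$ be the curve germ $(\tau,w,\tilde z)$ in the uniformizing space of $\mathfrak A\times_{\mathcal A_n}\mathfrak A$, and let $V$ be its image. Since $\tilde z$ is algebraic over $\CC(v,\tau,w)$, we have $\dim\widetilde V^{\mathrm{Zar}}\leq\dim\mathcal A_n+n+1$. Since $V$ consists of pairs $(s(t),z)$ with $z\in Z_t$, we have $\dim V^{\mathrm{Zar}}\leq n-1$. Let $V^{\mathrm{ws}}$ be the smallest weakly special subvariety containing $V$. The mixed Ax--Schanuel theorem \cite[Theorem~1.1]{Gao20a} gives
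$$\dim V^{\mathrm{ws}}\leq\dim\widetilde V^{\mathrm{Zar}}+\dim V^{\mathrm{Zar}}-1\leq\dim\mathcal A_n+2n-1.$$
So $V^{\mathrm{ws}}$ is a proper subvariety. It dominates $\mathcal A_n$, because $C$ has big monodromy. Hence it is a torsion translate of a proper abelian subscheme, and $bz(v)=as(t(v))$ for some integers $(a,b)\neq(0,0)$. We have $b\neq0$, since $s(t)$ is nontorsion. Thus $z(v)$ traces out an arc of a curve in $Z_1$, a contradiction.
\end{proof}

We now include the finitely many omitted points. Let $f\colon Y\to B$ be a projective nodal fibration. Let $c\colon C\to f^{-1}(B')$ be a morphism from a smooth irreducible curve whose image meets $f^{-1}(B^\circ)$; it may pass through critical points. By the N\'eron property, a multiple $N\varphi\circ c$ extends to a section $s$ of $P$ over $C$. For $N\mid j$, the map $\mu_j\circ c$ therefore extends to the morphism
$$c_j\colon C\to Y,\qquad c_j(t)=c(t)+(j/N)s(t).$$
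Let $H_t$ be the identity component of the Zariski closure of $\ZZ s(t)$, and put $O_t=c(t)+H_t$. This is an irreducible set containing $c(t)$.

\begin{corollary}\label{cor:avoid}
Assume that $A$ has big monodromy on a dense open subset of $C$ and that $s$ is nontorsion. Let $Z\subset Y$ be a closed subset which has codimension at least two in the fibre over $f(c(t))$ for some $t$, and which contains no $O_t$. Then $c_j(C)\cap Z=\varnothing$ for almost all $j$.
\end{corollary}

\begin{proof}
By semicontinuity, Proposition~\ref{prop:count} applies to $\{(t,a):c(t)+a\in Z\}$. It treats all but finitely many $t$. For each remaining $t$, some multiple of $s(t)$ generates a Zariski dense subgroup of $H_t$. Since $O_t\not\subset Z$, (SML) gives $c_j(t)\notin Z$ for almost all $j$.
\end{proof}

\section{Curves and integral points on punctured hyperk\"ahlers}

In this section, we prove the main theorem. Let $X$ satisfy $(*)$, and fix the data of Corollary~\ref{cor:two}. We attach an index $i$ to the objects of Section~\ref{ss:mult} associated with $f_i$, and choose them over $\Qbar$. We write $\mu_j$ for the multiplication maps of $f_1$ and $\nu_l$ for those of $f_2$. We identify the largest common open subset $U$ of $Y_1$ and $Y_2$; its complement in each has codimension at least two.

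\subsection{Rulings}
Let $\Delta\subset B_2$ be a good component of the discriminant. The classes of $f_1$ and $f_2$ pair positively. By the Fujiki relation, a prime divisor which does not dominate $B_1$ is orthogonal to the class of $f_1$. So some component $D$ of $f_2^{-1}(\Delta)$ dominates $B_1$. We also write $D$ for its strict transform in $Y_1$.

Let $D^\circ$ be the part of $D\cap Y_2^{\sm}$ over a small smooth Zariski open subset of $\Delta$. We call the orbits in $D^\circ$ of the tori $\Gm\subset P_{2,b}$ \emph{rulings}. They are isomorphic to $\Gm$ and are parametrized by a variety $Q$ of dimension $2n-2$. They are the orbits of the Hamiltonian field of a local equation of $\Delta$, so they are tangent to the kernel of $\sigma|_{D^\circ}$. Each $\nu_l$ maps rulings onto rulings and induces a dominant self-map of $Q$. For $y\in D^\circ$, let $\bar\varphi_2(y)$ be the image of $\varphi_2(y)$ in the abelian quotient $A'_b$. It depends only on the ruling through $y$.

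We call a prime divisor of $D^\circ$ \emph{transversal} if it dominates $Q$. A general ruling meets a proper closed subset of $D^\circ$ only along the transversal divisors which it contains.

\begin{lemma}\label{lem:typical}
Let $Z\subset Y_2$ be closed of codimension at least two. A typical ruling $C$ has the following properties.
\begin{enumerate}
\item We have $C\subset U$ and $f_1(C)\subset B_1'$. On a dense open subset of $C$, the abelian scheme $A_1$ has big monodromy and $\varphi_1$ is nontorsion.
\item For $t$ in a nonempty analytic open subset of $C$, the fibre $F=f_1^{-1}(f_1(t))$ is smooth, is not contained in $D$, and dominates $B_2$. Moreover, $\varphi_2|_F$ is nontorsion, and the complement in $F$ of $(U\cap Y_2^{\sm})\setminus Z$ has codimension at least two.
\item The set $C\cap Z$ is finite, and every component of $Z$ meeting $C$ is contained in $D$. This holds even for a general ruling.
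\item For every $y\in C\cap Z$, the point $\varphi_2(y)$ is nontorsion.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) A transversal divisor $G$ is generically transverse to the kernel of $\sigma|_{D^\circ}$, so $\sigma^{n-1}|_G\neq0$. Suppose that $G\subset Y_2\setminus U$. Then the graph of $Y_2\dashrightarrow Y_1$ contains a divisor $E$ dominating $G$ which is contracted by both projections. The kernels of the two projections give two independent directions in the kernel of $\sigma|_E$. Since $\dim E=2n-1$, we get $\sigma^{n-1}|_E=0$, a contradiction. Suppose next that $f_1(G)\subset B_1\setminus B_1'$. Then $G$ is fibered by isotropic varieties of dimension $n$, and again $\sigma^{n-1}|_G=0$. This proves the first assertion.

Since $D$ dominates $B_1$ and abelian varieties contain no rational curves, $f_1$ is nonconstant on a general ruling. So is the period map of $A_1$, by Lemma~\ref{lem:big}. The section $\varphi_1|_D$ is nontorsion, because $\varphi_1$ is finite over $B_1^\circ$ and $\dim D>n$. Now apply Lemma~\ref{lem:betti}(2).

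(2) A typical fibre of $f_1$ has these properties, by the dominance of $(f_1,f_2)$ and Lemma~\ref{lem:betti}(2). A typical ruling meets such a fibre, since $D$ dominates $B_1$.

(3) A component of $Z$ which meets a general ruling contains a transversal divisor. By dimension, it is the closure of that divisor.

(4) Let $K_b$ be the maximal compact subgroup of $P_{2,b}(\CC)$. The points $y\in D^\circ$ with $\varphi_2(y)\in K_{f_2(y)}$ form a closed real analytic set $\mathcal K$, which contains every $y$ with $\varphi_2(y)$ torsion. Suppose that a transversal divisor $G$ lies in $\mathcal K$. For very general $b\in\Delta$, the set $\varphi_2(G_b)$ is then a closed subvariety of $P_{2,b}$ of dimension $n-1$ contained in $K_b$. It is therefore complete, and the differences of points of a component generate an abelian subvariety of dimension at least $n-1$. This contradicts \eqref{eq:nonsplit}. Hence $G\cap\mathcal K$ is nowhere dense in $G$. Since $G\to Q$ is generically finite, a typical ruling avoids $G\cap\mathcal K$. Apply this to the finitely many transversal divisors in $Z$.
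\end{proof}

We call $x\in D^\circ\cap U$ \emph{special} if $f_1(x)\in B_1^\circ$ and both $\varphi_1(x)$ and $\bar\varphi_2(x)$ are torsion. These are $n+(n-1)=\dim D$ conditions.

\begin{lemma}\label{lem:special}
The special points defined over $\Qbar$ are analytically dense in $D^\circ$.
\end{lemma}

\begin{proof}
Over a dense Zariski open subset of $D^\circ$, consider the section $s=(\varphi_1,\bar\varphi_2)$ of $A_1\times A'$, an abelian scheme of relative dimension $2n-1$. We use Gao's criterion \cite[Theorem~1.1]{Gao20b}: the Betti map of a section generating a Zariski dense subgroup is generically submersive if, for every quotient of relative dimension $r$, defined after a finite cover, the image of the section in the universal abelian variety has dimension at least $r$.

Since $A_1$ is geometrically simple of dimension $n>\dim A'$, every quotient has the form $A''$ or $A_1\times A''$, with $A''$ a quotient of $A'$. In the first case, $\bar\varphi_2$ maps each component of a fibre of $D^\circ\to\Delta$ onto $A'_b$, so the image has dimension at least $r$. In the second case, the image has dimension $2n-1$, since $\varphi_1$ is finite over $B_1^\circ$, the divisor $D$ dominates $B_1$, and the period map of $A_1$ is generically finite. The section is nontorsion in $A_1$ and in every nonzero $A''$, so it generates a Zariski dense subgroup.

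Thus the Betti map is a local diffeomorphism on a dense analytic open set. There the preimages of rational vectors are dense. They are isolated solutions of equations $Ns=0$, so they are defined over $\Qbar$.
\end{proof}

\subsection{Moving a ruling away from a subset of codimension two}
A given $Z$ may contain transversal divisors, and so meet every ruling. The next proposition shows that the multiplication maps remove these intersections.

\begin{proposition}\label{prop:key}
Let $Z\subset Y_2$ be closed of codimension at least two and defined over $\Qbar$. Let $C$ be a ruling as in Lemma~\ref{lem:typical}. Assume that either
\begin{enumerate}
\item[(a)] the point of $Q(\CC)$ corresponding to $C$ is generic over $\Qbar$, or
\item[(b)] $C$ contains a special point.
\end{enumerate}
Then, for almost all $l$, the following holds for almost all $j$: the map $\mu_j|_C$ extends to a morphism $c_j\colon C\to U\cap Y_2^{\sm}$, and $\nu_l(c_j(C))\cap Z=\varnothing$.
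\end{proposition}

\begin{proof}
Let $Z_l$ be the complement in $Y_1$ of the open set $\{y\in U\cap Y_2^{\sm}:\nu_l(y)\notin Z\}$. We apply Corollary~\ref{cor:avoid} to $f_1$, the inclusion of $C$, and $Z_l$. By Lemma~\ref{lem:typical}(1), it suffices to check the two conditions on $Z_l$ for almost all $l$.

\emph{Step 1: $Z_l$ has codimension at least two in a fibre.} Take $F$ as in Lemma~\ref{lem:typical}(2), and let $E\subset F$ be a very general complete intersection curve. Then $E\subset(U\cap Y_2^{\sm})\setminus Z$. By the Lefschetz theorem, $A_2$ has big monodromy on an open subset of $E$. Since $E$ passes through a very general point of $F$, the section $\varphi_2|_E$ is nontorsion, and $Z$ has codimension at least two in some fibre over $f_2(E)$. Corollary~\ref{cor:avoid}, applied to $f_2$ and $E$, gives $\nu_l(E)\cap Z=\varnothing$ for almost all $l$. For these $l$, the set $Z_l\cap F$ is disjoint from $E$. As $E$ meets every divisor of $F$, it has codimension at least two in $F$.

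\emph{Step 2: a finite set of points.} For $t\in C$, let $O_t\subset Y_1$ be as in Corollary~\ref{cor:avoid}, and put
$$C_*=\{t\in C:O_t\subset D\}.$$
This set does not depend on $l$. It is finite by Lemma~\ref{lem:betti}(3): for all but finitely many $t$, the set $O_t$ is a coset of positive dimension in a smooth fibre, and $D$ contains no such coset in that fibre. We claim that, for almost all $l$:
\begin{enumerate}
\item[(i)] every component of $Z$ meeting $\nu_l(C)$ is contained in $D$;
\item[(ii)] $\nu_l(C_*)\cap Z=\varnothing$.
\end{enumerate}

In case (a), the ruling $\nu_l(C)$ is again generic, so (i) follows from Lemma~\ref{lem:typical}(3). Let $t\in C_*$ and $b=f_2(t)$. Then $b$ is generic in $\Delta$, and $\bar\varphi_2(t)$ is generic in $A'_b$ over $\Qbar(b)$. So the Zariski closure of $\ZZ\varphi_2(t)$ surjects onto $A_b'$. By \eqref{eq:nonsplit}, it equals $P_{2,b}$. Since $\dim Z_b<n$, (SML) shows that $\nu_l(t)\in Z$ for only finitely many $l$.

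In case (b), we have $\nu_l(C)=C$ whenever $l$ kills $\bar\varphi_2(C)$, which gives (i). Let $t\in C_*$. If $\varphi_2(t)$ is torsion, so is $\varphi_2(\nu_l(t))$, and $\nu_l(t)\notin Z$ by Lemma~\ref{lem:typical}(4). Otherwise the points $\nu_l(t)$ are pairwise distinct, and only finitely many of them lie in the finite set $C\cap Z$. This proves the claim.

\emph{Step 3: $Z_l$ contains no $O_t$.} Let $l$ satisfy (i) and (ii), and suppose that $O_t\subset Z_l$. Since $t\in O_t$ and $t\in U\cap Y_2^{\sm}$, we have $\nu_l(t)\in Z$, and $Z_l=\nu_l^{-1}(Z)$ near $t$. By (i), $Z\subset f_2^{-1}(\Delta)$ near $\nu_l(t)$. As $\nu_l$ is a map over $B_2$, we get $Z_l\subset f_2^{-1}(\Delta)$ near $t$. But $f_2^{-1}(\Delta)$ is smooth at $t$, so it coincides with $D$ there. Since $O_t$ is irreducible, $O_t\subset D$. Thus $t\in C_*$, contradicting (ii).
\end{proof}

\subsection{Proof of the main theorem and applications}
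We apply Proposition~\ref{prop:key} twice. The first application moves the general ruling away from $Z$. The second produces the curves.

\begin{theorem}\label{thm:curves}
Let $X$ be a hyperk\"ahler variety over a number field $k$ satisfying $(*)$, and let $Z\subset X$ be closed of codimension at least two. There are a finite extension $L_0/k$, an element $w\in L_0^\times$, an $L_0$-morphism $\psi_0\colon\Gm\to X\setminus Z$, and a set $\Psi$ of $L_0$-morphisms $\Gm\to X\setminus Z$ with the following properties.
\begin{enumerate}
\item For every $\psi\in\Psi$, there is $m\in\ZZ$ with $\psi(1)=\psi_0(w^m)$.
\item Given embeddings $\iota_1,\dots,\iota_r\colon L_0\to\CC$, not necessarily distinct, and nonempty analytic open sets $V_i\subset X_{\iota_i}(\CC)$, there is $\psi\in\Psi$ such that $\psi_{\iota_i}(\CC^\times)$ meets $V_i$ for every $i$.
\end{enumerate}
\end{theorem}

\begin{proof}
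Points which are generic over $\Qbar$ are analytically dense in $Q$. So we may apply Proposition~\ref{prop:key}(a) to $\pi^\sharp Z$. We obtain a dominant rational map
$$g=\pi\circ\nu_{l_0}\circ\mu_{j_0}\colon Y_2\dashrightarrow X$$
over $\Qbar$ whose restriction to a generic ruling extends to a morphism to $X\setminus Z$. The rational map $g|_{D^\circ}$ is defined outside a subset of codimension two in $D^\circ$, and a generic ruling avoids that subset. Hence a generic ruling avoids the closed set where $g|_{D^\circ}$ is undefined or takes a value in $Z$. This set is defined over $\Qbar$, so a general ruling avoids it too.

By Lemma~\ref{lem:special}, choose a special point $x$ over $\Qbar$ whose ruling $C$ avoids this set and satisfies Lemma~\ref{lem:typical} for $g^\sharp Z$. Identify $C$ with $\Gm$ by means of the action, so that $x$ corresponds to $1$. Then $g|_{D^\circ}$ restricts to a morphism $\psi_0\colon\Gm\to X\setminus Z$. Let $N$ kill $\varphi_1(x)$ and $\bar\varphi_2(x)$, and let $w\in\Gm(\Qbar)$ be the element $N\varphi_2(x)$ of the torus. Fix also a fibre $F$ over $\Qbar$ as in Lemma~\ref{lem:typical}(2). Let $L_0$ be a number field over which all these data are defined.

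Let $\Psi$ be the set of maps
$$\psi=g\circ\nu_l\circ c_j,$$
where $l$ and $j$ are multiples of $N$ for which the conclusion of Proposition~\ref{prop:key} holds for $C$ and $g^\sharp Z$. These are $L_0$-morphisms $\Gm\to X\setminus Z$. We have $c_j(x)=x$, and $\nu_l(x)$ is the point $w^{l/N}$ of $C$. Since $g$ is defined at this point, $\psi(1)=\psi_0(w^{l/N})$. This proves (1).

For (2), note that the hypotheses of Lemma~\ref{lem:betti}(1) hold for $(A_2,\varphi_2)$ on an open subset of $F$, and for $(A_1,\varphi_1)$ on an open subset of $C$. They continue to hold after applying any $\iota_i$, which we omit from the notation. The open set $g^{-1}(V_i)$ is nonempty. Since $F$ dominates $B_2$, the map $(y,a)\mapsto y+a$ from the pullback of $A_2$ over $F$ to $Y_2$ is dominant. So the lemma shows that $\nu_l^{-1}(g^{-1}(V_i))$ meets $F$ for all large $l$. Fix one such multiple $l$ of $N$, valid for all $i$, which is among the almost all values in Proposition~\ref{prop:key}(b). Now $F$ is a fibre of $f_1$ over a point of $f_1(C)$. By the lemma again, $c_j(C)$ meets $\nu_l^{-1}(g^{-1}(V_i))$ for all $i$ and all large $j$. Almost all $j$ give an element of $\Psi$, which proves (2).
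\end{proof}

\begin{theorem}\label{thm:main}
Let $X$ be a hyperk\"ahler variety over a number field $k$. Assume that $X$ is of known type and that $X_{\bar k}$ has a rational Lagrangian fibration or, more generally, that $X$ satisfies $(*)$. Let $Z\subset X$ be closed of codimension at least two, and let $\cV$ be a model of $X\setminus Z$. Then there is a finite extension $L_0/k$ such that $\cV(\cO_{L,S})$ is dense in $\prod_{v\mid\infty}X(L_v)$ for every number field $L\supset L_0$ and every sufficiently large finite set $S$ of places of $L$.
\end{theorem}

\begin{proof}
Take $L_0$, $w$, $\psi_0$ and $\Psi$ from Theorem~\ref{thm:curves}, and adjoin $\sqrt{-1}$ to $L_0$. Let $L\supset L_0$. By a theorem of Waldschmidt, sharpened by Roy \cite{Roy92}, the group $L^\times$ has a finitely generated subgroup which is dense in $\prod_{v\mid\infty}L_v^\times$. Take $S$ so large that $\cO_{L,S}^\times$ contains this subgroup and $w$, and that $\psi_0$ extends to a morphism $\Gm\to\cV$ over $\cO_{L,S}$. By Theorem~\ref{thm:curves}(1), we have $\psi(1)\in\cV(\cO_{L,S})$ for every $\psi\in\Psi$. Since $\prod_{v\mid\infty}L_v^\times$ is connected, every subgroup of finite index of $\cO_{L,S}^\times$ is still dense in it.

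Let $V_v\subset X(L_v)$ be a nonempty open set for each $v\mid\infty$. By Theorem~\ref{thm:curves}(2), there is $\psi\in\Psi$ such that all the open sets $\psi^{-1}(V_v)\subset L_v^\times$ are nonempty. This $\psi$ extends to a morphism $\Gm\to\cV$ over $\cO_{L,S'}$ for some finite $S'\supset S$. So $\psi(u)$ is integral outside $S'$ for every $S$-unit $u$. At a place $v\in S'\setminus S$, the set $\cV(\cO_v)$ is open and contains $\psi(1)$. So $\psi(u)$ is integral at $v$ when $u$ is $v$-adically close to $1$. Hence $\psi$ maps a subgroup of finite index of $\cO_{L,S}^\times$ into $\cV(\cO_{L,S})$. This subgroup meets $\prod_{v\mid\infty}\psi^{-1}(V_v)$, which completes the proof.
\end{proof}

We finish with two applications.

\begin{corollary}\label{cor:five}
The conclusion of Theorem~\ref{thm:main} holds if $X$ is of known type and $\NS(X_{\bar k})$ contains a nonzero isotropic class. In particular, it holds if $X$ is of known type and $\rho(X_{\bar k})\geq5$.
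\end{corollary}

\begin{proof}
For the known types, a nonzero isotropic class gives a rational Lagrangian fibration; see the proofs of \cite[Theorem~4.7 and Corollary~4.9]{Gon} and the references there. An indefinite lattice of rank at least five is isotropic by Meyer's theorem.
\end{proof}

\begin{corollary}\label{cor:OG6}
The conclusion of Theorem~\ref{thm:main} holds if $X_\CC$ is a projective crepant resolution of a locally trivial deformation of O'Grady's singular sixfold.
\end{corollary}

\begin{proof}
By the construction of Mongardi, Rapagnetta and Sacc\`a \cite{MRS18}, extended to all such deformations in \cite{FF}, there is a dominant rational map of degree two $Y\dashrightarrow X_\CC$ from a variety of $K3^{[3]}$-type. The rational transcendental Hodge structures of $X_\CC$ and $Y$ are irreducible, so pullback identifies them. Hence $\rho(Y)\geq23-7\geq5$, and $Y$ has a rational Lagrangian fibration as in Corollary~\ref{cor:five}. Thus $X$ satisfies $(*)$.
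\end{proof}

The last corollary includes varieties with N\'eron--Severi lattice $\langle2m\rangle\oplus\langle-2\rangle$, where $m$ is not a square. These have no rational Lagrangian fibration.

\end{document}
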